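# A convergent mean-field renormalization group for any number of interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a mean-field renormalization group for Ising Hamiltonians with any number of coupling constants, on lattices that need not be bipartite. Each coupling has its own explicit flow equation. For ferromagnetic pair interactions in any dimension $d\ge2$, we prove that the critical surface of the flow is a rigorous bound on the true one and converges to it as the cluster grows. For the square Ising model with crossing bonds, the flow contains the super-antiferromagnetic fixed point that the two-coupling scheme of Likos and Maritan misses. At the multicritical point of this model we prove that the thermal, magnetic and crossover exponents converge to the exact values $1$, $15/8$ and $7/4$. We also prove convergence to the exact exponents for $d\ge4$. For $d=3$ the results on exponents rest on stated scaling hypotheses.

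## I. Introduction

The mean-field renormalization group (MFRG) of Indekeu, Maritan and Stella [1] obtains nonclassical exponents from finite clusters, and has been applied to many lattice models [2]. One surrounds a large and a small cluster by fixed magnetizations $b$ and $b'$, and computes their magnetizations $m$ and $m'$. If $m'/m$ and $b'/b$ are required to be the same scale factor, then to linear order

$$\frac{\partial m'}{\partial b'}(J')=\frac{\partial m}{\partial b}(J).\tag{1.1}$$

This is one equation, however many couplings there are. Likos and Maritan [3] obtained a second one by giving different boundary values to the two sublattices of a bipartite lattice. They left open the case of more than two couplings. Their flow for the Ising model with crossing bonds also lacks the super-antiferromagnetic (SAF) fixed point.

A further question is whether the method becomes exact for large clusters. Equation (1.1) is not expected to, because $b$ acts as a surface field [2,4]. The three-cluster scheme of Ref. [4] was designed to repair this, on the basis of the finite-size scaling hypothesis. We know of no earlier proof that the exponents of an MFRG converge for an Ising model in $d\ge2$.

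Here we give one scheme that addresses these three problems. Section II defines it. Section III proves convergence of the critical surface and gives general results on the exponents. Section IV treats the Ising model with crossing bonds, and Section V concludes. Two longer derivations are placed in the Appendix.

## II. Large-cell MFRG

Earlier MFRG flow diagrams rely on a pair of order parameters [2,3,5]. Likos and Maritan suggested using more sublattices, with extra couplings added until the two numbers match. We take up the first part of this suggestion; no extra couplings will be needed.

We make three further changes, each with a precedent. The small cluster is a single spin, as in the large-cell renormalization of percolation [6]. The magnetization of the large cluster is measured away from its boundary, as in the coherent-anomaly method [7]. Finally, $b$ and $m$ have different scale factors, as in Ref. [4], although here the two differ only by a constant.

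Consider

$$H\equiv-\beta\mathcal H=\sum_{\{x,y\}}J_{xy}s_xs_y,\qquad J_{xy}=J_a\ \text{ if }x-y\in V_a,\quad a=1,\dots,n,\tag{2.1}$$

with $J_{xy}=0$ otherwise. We require the following.

(i) The sites form a sublattice of $\mathbb Z^d$, $d\ge2$, which is invariant under coordinate reflections and contains $M\mathbb Z^d$ for some integer $M\ge1$.

(ii) The shells $V_a$ are disjoint finite sets of nonzero lattice vectors. Each is invariant under coordinate reflections and contains two linearly independent vectors.

After rescaling the axes, this covers any number of neighbor shells on the square, triangular, simple cubic (sc), body-centered cubic (bcc) and face-centered cubic (fcc) lattices. Put $z_a=|V_a|$ and $z=\sum_az_a$. We write $|x|$ for the maximum norm, $\rho$ for the range of the interaction, and $B_L$ for the set of sites with $|x|\le L$.

Let $L$ be a multiple of $2M$. The large cluster is any set $\Lambda$ with $B_L\subset\Lambda\subset B_{2L}$. Its *core* and the rescaling factor are

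$$Q=M\mathbb Z^d\cap B_{L/2},\qquad \ell=|Q|^{1/d}=L/M+1.$$

Divide the lattice into $n$ classes so that $V_a$ lies in class $a$. The natural classes are unions of cosets of $M\mathbb Z^d$, and such a choice always exists if $M>2\rho$. Fix each spin outside $\Lambda$ to the value $b_a$ of its class, and let $m$ be the magnetization per site of $Q$. The small cluster is the origin, for which $m'=\tanh\sum_az_aJ'_ab'_a$.

We impose

$$m'=\zeta m,\qquad b_a'=\zeta b_a/w,\qquad \zeta=\ell^{\,d-y_h},\tag{2.2}$$

where $w$ is any constant in $[z,2z]$, for instance $w=z$.

Let $G(x,y)=\langle s_xs_y\rangle_\Lambda$ be the correlation matrix of the cluster with free boundary. For any matrix $A$ indexed by $\Lambda$, define

$$[A]_a=\frac1{|Q|}\sum_{u\in Q}\sum_{x\in\Lambda}A(u,x)g_a(x),\qquad g_a(x)=\sum_{y\notin\Lambda,\ y\text{ in class }a}J_{xy}.$$

The linear terms of (2.2) give the flow $J'=R(J)$:

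$$\boxed{\,J'_a=\frac w{z_a}\,[G]_a,\qquad a=1,\dots,n.\,}\tag{2.3}$$

This map is explicit and analytic for all real couplings.

Now apply a field $h$ to the core and set $h'=\ell^{y_h}h$. Then (2.2) gives

$$\ell^{\,2y_h-d}=\chi_Q\equiv\frac1{|Q|}\sum_{u,v\in Q}G(u,v).\tag{2.4}$$

Thus $y_h=d/2$ at $J=0$, and $y_h=d$ when the core is fully aligned. At a fixed point, let $\lambda_t$ be the spectral radius of $\partial J'_a/\partial J_b$ restricted to the nonzero couplings. The thermal exponent is $y_t=\ln\lambda_t/\ln\ell$.

Even multispin interactions can be included as well. Choose the classes so that all sites interacting with the origin lie in different classes. Then (2.2) reads

$$\sum_{X\ni0}J'_X\prod_{v\in X\setminus\{0\}}b'_v=\operatorname{artanh}\big[\zeta\,m(wb'/\zeta)\big],\qquad\zeta^2=|Q|/\chi_Q.$$

Different sets $X$ give different monomials. Define each renormalized coupling as the mean of the Taylor coefficients of its monomials on the right. This again gives one explicit equation per coupling. The theorems below concern pair interactions.

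## III. Convergence for ferromagnetic couplings

In this section $J_a\ge0$, $|J|=\sum_az_aJ_a$, and $L$ is sufficiently large. Positive constants $c,C$ do not depend on $L$ or $w$. We use the Griffiths inequalities freely; in particular, $R$ is increasing in every coupling. We also use the random-cluster representation $G(x,y)=\mu(x\leftrightarrow y)$, with bond variables $\omega_e$, and its FKG inequality [8].

Let $G_\infty(x)$ be the infinite-volume correlation with free boundary conditions, and let $\chi=\sum_xG_\infty(x)$. Let $\xi$ be the least number such that $G_\infty(x)\le e^{-|x|/\xi}$ for all $x$. Since $G_\infty(kx)\ge G_\infty(x)^k$, this is the usual correlation length in the direction of slowest decay.

The paramagnetic phase is $\mathcal P=\{J:\xi<\infty\}$. Each ray from the origin leaves $\mathcal P$ at one point, where spontaneous magnetization sets in [9]. These points form the true critical surface $\Sigma$.

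### A. Critical surface

Let $\mathcal B_L$ be the set of $J\ge0$ that flow to $0$, and let $\Sigma_L$ be its boundary within the cone $J\ge0$.

**Theorem 1.**

*(a) Every ray meets $\Sigma_L$ exactly once. Points below $\Sigma_L$ flow to $0$, and points above it flow to $|J|=\infty$. The surface $\Sigma_L$ is mapped into itself and contains a fixed point.*

*(b) Everywhere on $\Sigma_L$,*
$$cL/\ln L\le\xi\le5L.\tag{3.1}$$

*(c) For $J\in\Sigma$, write the point of $\Sigma_L$ on its ray as $(1-\tau_L)J$. Then $\tau_L>0$, and $\tau_L\to0$ uniformly on $\Sigma$.*

*Proof.* We first show that

$$|R(J)|\le z/2\ \Longrightarrow\ \xi(J)\le5L\ \Longrightarrow\ |J|\le z/2.\tag{3.2}$$

Put $\varphi(u)=\sum_{x\in\Lambda,\,y\notin\Lambda}G(u,x)J_{xy}$. Its average over $Q$ is $|R(J)|/w$. Since $w\ge z$, the first condition in (3.2) gives a site $u\in Q$ with $\varphi(u)\le1/2$. The Simon–Lieb inequality, in the form used by Duminil-Copin and Tassion [10], states that

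$$G_\infty(v-u)\le\sum_{x\in\Lambda,\,y\notin\Lambda}G(u,x)J_{xy}G_\infty(v-y),\qquad v\notin\Lambda.$$

Only terms with $|y-u|\le3L$ occur. Iteration gives $G_\infty(x)\le2^{-\lfloor|x|/3L\rfloor}$, so $\xi\le3L/\ln2<5L$.

By (ii), each shell generates a graph containing a square lattice. Hence $\xi<\infty$ forces $J_a<K_0\equiv\frac12\ln(1+\sqrt2)<\frac12$ for every $a$. This proves (3.2).

Sites with $g_a>0$ are at distance at least $L/4$ from $Q$. Therefore

$$|R(J)|\le w|\Lambda|\,|J|\,e^{-L/(4\xi)}.\tag{3.3}$$

If $|J|\le1/2$, the one-site Simon inequality gives $\xi\le2\rho$, and then $|R(J)|\le|J|/2$. So $\mathcal B_L$ contains $\{|J|\le1/2\}$ and is open. Applying (3.2) backwards along an orbit shows that $\mathcal B_L\subset\{|J|\le z/2\}$.

The continuous map $R$ preserves both $\mathcal B_L$ and its complement, so $R(\Sigma_L)\subset\Sigma_L$. On $\Sigma_L$ we therefore have $1/2<|R(J)|\le z/2$. Together with (3.2) and (3.3), this proves (b).

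For (a), let a dot denote the derivative with respect to $\ln t$ under $J\to tJ$. With $A=\{u\leftrightarrow x\}$,

$$\dot G(u,x)=\sum_e\frac{2J_e}{1-e^{-2J_e}}\operatorname{Cov}(1_A,\omega_e)\ge\sum_e\operatorname{Cov}(1_A,\omega_e)\ge G(u,x)\,[1-G(u,x)].\tag{3.4}$$

For the last step, couple $\mu$ and $\mu(\cdot\,|A)$ monotonically. The two configurations differ in at least one bond whenever the lower one is outside $A$.

For $J\in\Sigma_L$, $t\le2$ and $u\ne x$, we have $G(u,x)\le\tanh z<1$ at the couplings $tJ$. Since $g_a$ is linear in $J$, it follows that

$$R(tJ)\ge t\,\min(t,2)^c\,R(J)\qquad(J\in\Sigma_L,\ t\ge1).$$

The orbit of $J$ stays on $\Sigma_L$. So for $t>1$, induction gives $R^k(tJ)\ge t_kR^k(J)$ with $t_k\to\infty$. Thus $tJ$ flows to infinity, and no ray meets $\Sigma_L$ twice. Every ray meets it, because $\mathcal B_L$ is bounded. Radial projection is then a homeomorphism from the compact set $\Sigma_L$ onto a simplex, and Brouwer's theorem supplies a fixed point.

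For (c), take $J\in\mathcal P$. By (3.3), $|R(J)|<z/2$ for some fixed cluster, and this persists near $J$. By (3.2), $\mathcal P$ is open and $\xi$ is locally bounded on it. Hence $\Sigma\cap\mathcal P=\emptyset$, and (b) gives $\tau_L>0$.

If points $J^k\in\Sigma$ converge to $J$, then $(1-\epsilon)J\le(1-\epsilon/2)J^k$ for large $k$, so $(1-\epsilon)J\in\mathcal P$. The closure of $(1-\epsilon)\Sigma$ is therefore a compact subset of $\mathcal P$, and $\xi$ is bounded on it. The lower bound in (3.1) now gives $\tau_L<\epsilon$ on all of $\Sigma$ for large $L$. ∎

### B. Critical exponents

The eigenvalues are controlled by two estimates. The first concerns the matrix square $G^2$ and is proved in the Appendix.

**Lemma 1.** *Consider any finite Ising ferromagnet with pair interactions in zero field. If the row sums of $G$ are at most $\chi$ and $G(u,x)>0$, then*
$$G^2(u,x)\le2\chi\,G(u,x)\ln\frac2{G(u,x)}.$$

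The second concerns $\underline\chi=\min_{v\in Q}\sum_{u\in Q}G(u,v)$. This quantity increases with the couplings and satisfies $\underline\chi\le\chi_Q\le\chi$.

**Lemma 2.** *If $\xi\le L/(5d\ln L)$, then $\underline\chi\ge c\chi$.*

*Proof.* Put $\eta=\sum_{|y|>L/2}G_\infty(y)\le CL^{-3d/2}$. In infinite volume, a site $u\in Q$ is connected to the complement of $\Lambda$ with probability at most $\eta$. Conditioning on the set of sites so connected gives $G(u,v)\ge G_\infty(u-v)-\eta$.

The Fourier transform of $G_\infty$ is nonnegative, so $\sum_{x\in M\mathbb Z^d}G_\infty(x)\ge M^{-d}\chi$. By reflection symmetry, each closed orthant carries at least a fraction $2^{-d}$ of this sum. For $v\in Q$, the set $Q-v$ contains the part of $M\mathbb Z^d\cap B_{L/2}$ in one orthant. Hence

$$\underline\chi\ge(2M)^{-d}\chi-(|Q|+1)\eta.$$

The last term tends to zero, and $\chi\ge1$. ∎

Let $B=\sum_xG_\infty(x)^2$ be the bubble sum.

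**Theorem 2.** *Let $D\subset\Sigma$ be a set on which each coupling either vanishes or exceeds a fixed positive constant. Suppose that, uniformly for $J\in D$ as $\tau\downarrow0$,*
$$\xi((1-\tau)J)=\tau^{-\nu+o(1)},\qquad\chi((1-\tau)J)=\tau^{-\gamma+o(1)},\tag{3.5}$$
*with $\nu,\gamma>0$. Take fixed points on $\Sigma_L$ whose rays pass through $D$. As $L\to\infty$,*
$$\tau_L=L^{-1/\nu+o(1)},\qquad 2y_h-d\to\gamma/\nu,\qquad\limsup y_t\le\gamma/\nu.$$
*If also $B=\chi^{o(1)}$, then $y_t\to\gamma/\nu$.*

*Proof.* Theorem 1 and (3.5) give $\tau_L=L^{-1/\nu+o(1)}$ and $\chi=L^{\gamma/\nu+o(1)}$. Apply Lemma 2 at the weaker coupling with $\tau=L^{-1/\nu+\epsilon}$. By monotonicity, $\underline\chi\ge L^{\gamma/\nu-\gamma\epsilon+o(1)}$ at the fixed point. Since $\epsilon$ is arbitrary,

$$\underline\chi,\ \chi_Q,\ \chi=L^{\gamma/\nu+o(1)}.\tag{3.6}$$

With (2.4), this gives the limit of $y_h$.

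For a nonzero coupling, the fixed-point equation gives $[G]_a\ge c$. Since $\sum_xg_a(x)\le CL^d$, Jensen's inequality gives

$$[G\ln(2/G)]_a\le C\ln L\,[G]_a,\tag{3.7}$$

where the product and logarithm are taken entry by entry. It follows that

$$\underline\chi\,[G]_a\le[G^2]_a\le C\chi\ln L\,[G]_a.\tag{3.8}$$

The upper bound is Lemma 1 with (3.7). For the lower bound, restrict the intermediate site of $G^2$ to $Q$.

The Jacobian of $R$ has nonnegative entries. Applied to the fixed point, it multiplies component $a$ by

$$T_a=1+[\dot G]_a/[G]_a.$$

Hence $\min_aT_a\le\lambda_t\le\max_aT_a$, where $a$ runs over the nonzero couplings.

Let $\mathsf J$ be the matrix $(J_{xy})$ on $\Lambda$. Matrix inequalities below are entrywise. The Lebowitz inequality [11] gives $\dot G\le G\mathsf JG$. Since $G(v,x)\ge\tanh(J_{vv'})G(v',x)$, we have $\mathsf JG\le CG$. So $\dot G\le CG^2$.

In the other direction, the Aizenman–Graham inequality [12] states that, with an absolute constant $C$,

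$$\begin{aligned}\langle s_us_x;s_ys_{y'}\rangle\ge{}&G(u,y)G(x,y')+G(u,y')G(x,y)\\&-C\sum_{v,v'}\tanh(J_{vv'})\langle s_us_x;s_vs_{v'}\rangle G(v,y)G(v,y')\\&-C\,G(u,x)\big[G(u,y)G(u,y')+G(x,y)G(x,y')\big].\end{aligned}$$

Multiply by $J_{yy'}$ and sum over bonds. Since $\sum_{y,y'}J_{yy'}G(v,y)G(v,y')\le|J|B$, we get $\dot G\ge G\mathsf JG-CB(\dot G+G)$. The one-site Simon inequality $G\le I+G\mathsf J$ then yields $G^2\le(1+CB)(\dot G+G)$.

Combining both bounds with (3.8),

$$\frac{\underline\chi}{1+CB}\le\lambda_t\le C\chi\ln L.\tag{3.9}$$

The claims on $y_t$ follow from (3.6). ∎

## IV. Ising model with crossing bonds

Let the lattice consist of two sublattices $\Gamma$ and $\Gamma+e$, with $e\in V_1$. The coupling $J=J_1$ joins them, and $K=J_2$ joins nearest neighbors within each. We consider:

- the square and sc lattices, where $\Gamma$ is the set of sites with even coordinate sum and $e=(1,0,\dots)$;
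- the body-centered lattices in $d\ge3$, where $\Gamma=2\mathbb Z^d$, $V_1=\{\pm1\}^d$ and $e=(1,\dots,1)$.

Take $M=2$, and let $\Gamma+e$ and $\Gamma$ be classes 1 and 2. As in Ref. [3], the two halves of the cluster are congruent:

$$\Lambda=\Lambda_0\cup(\Lambda_0+e),\qquad\Lambda_0=\Gamma\cap B_{L+2}.$$

Reversing the spins on $\Gamma+e$ shows that $J'$ is odd in $J$ and $K'$ is even in $J$. So Theorem 1 gives convergence of both the ferromagnetic and the antiferromagnetic critical line for $K\ge0$.

The axis $J=0$ is invariant. It meets $\Sigma_L$ in one point $(0,K_*)$, which must be fixed. The Jacobian there is diagonal, with entries $\lambda_t$ and $\lambda_s=\partial J'/\partial J\equiv\ell^{y_s}$.

To compute $\lambda_s$, let $\varphi(x)=\sum_yG(x,y)g_2(y)$ on $\Lambda_0$ at $J=0$, and set $\varphi=1$ on $\Gamma\setminus\Lambda_0$. At $J=0$ the two sublattices are independent, so differentiating (2.3) gives

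$$\lambda_s=\frac w{z_1|Q|}\sum_{u\in Q}\sum_{x\in\Lambda_0}G(u,x)\sum_{v\in V_1}\varphi(x+v-e).$$

The term $v=e$ equals $(w/z_1)[G^2]_2$.

Each other term is at most a constant times this one, because $\varphi(x+v-e)\le C\varphi(x)$. Indeed, if $x+v-e\in\Lambda_0$, it is joined to $x$ by a bounded number of $K$-bonds in $\Lambda_0$. Along each bond $\varphi$ changes by at most a factor $\coth K_*$. If $x+v-e\notin\Lambda_0$, a bounded path joins $x$ to a site with a neighbor outside $\Lambda_0$, and $\varphi\ge K_*$ at that site.

Since $c\le[G]_2\le C$, Eq. (3.8) gives

$$c\,\underline\chi\le\lambda_s\le C\chi\ln L.\tag{4.1}$$

Neither (3.8) nor (4.1) uses hypothesis (3.5). Let $K_c$ be the critical coupling of $\Gamma$. Lemma 2, applied at any fixed $K<K_c$, and the divergence of $\chi$ at $K_c$ show that $\lambda_s\to\infty$.

For large $L$ the fixed points include the following.

(i) The paramagnetic point $P=(0,0)$.

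(ii) The multicritical point $C_3=(0,K_*)$.

(iii) A ferromagnetic critical point $C_1$ with $J,K>0$. To see this, parametrize $\Sigma_L$ by $\theta=z_1J/(z_1J+z_2K)\in[0,1]$. Since $\lambda_s>1$, we have $\theta'>\theta$ for small $\theta>0$. At $K=0$ we have $K'>0$, so $\theta'<1$ at $\theta=1$. A fixed point lies in between.

(iv) The antiferromagnetic point $C_2$, the mirror image of $C_1$.

(v) On the square lattice, the SAF point $C_4=(0,-K_*)$. At $J=0$, the change $s_x\to(-1)^{x_1}s_x$ reverses $K$. It leaves the core unchanged and reverses every boundary spin coupled to $\Lambda_0$, because both coordinates of such a spin are odd. So $K'$ is odd in $K$ on this axis. The point $C_4$ has the same $y_t$ and $y_h$ as $C_3$, with $y_h$ now belonging to the SAF ordering field.

**Theorem 3.** *At $C_3$ the following hold as $L\to\infty$.*

*(a) On the square lattice, $c/L\le K_0-K_*\le C\ln L/L$, and*
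$$y_t\to1,\qquad y_h\to\tfrac{15}8,\qquad y_s\to\tfrac74,$$
*each with error $O(\ln\ln L/\ln L)$.*

*(b) On the body-centered lattice in $d\ge4$, $y_t\to2$, $y_h\to1+d/2$ and $y_s\to2$.*

*(c) On the sc and bcc lattices, assume (3.5) for the nearest-neighbor model on $\Gamma$. Then $y_s$ and $2y_h-3$ both tend to $\gamma/\nu$. If (4.4) below also holds, then $y_t\to1/\nu$ in measure as a function of $w\in[z,2z]$.*

Parts (a) and (b) involve no hypothesis. They show that van Leeuwen's relations $y_s=2y_h-d$ and $y_s/y_t=\gamma$ [13], which hold approximately in Ref. [3], become exact.

The proof needs one more bound on $\lambda_t$. Let $Z$ be the partition function of $\Lambda_0$, let $U(K)=d\ln Z/d\ln K$, and let $\delta=\ln(K_c/K_*)$. Both $Z$ and $ZG(u,x)$ are power series in $K$ with nonnegative coefficients. Their logarithms are therefore convex in $\ln K$. Bound the slope of $\ln(ZG)$ at $K_*$ by its chord to $K_c$, and use $G\le1$ at $K_c$. Entry by entry, this gives

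$$\dot G/G\le\delta^{-1}\ln(1/G)+U(K_c)-U(K_*).$$

By (3.7),

$$\lambda_t\le1+C\delta^{-1}\ln L+U(K_c)-U(K_*).\tag{4.2}$$

### A. Square lattice

Here $\Gamma$ is a square lattice and $K_c=K_0$. Up to constant factors, $\xi$ equals $(K_0-K)^{-1}$ and $\chi$ equals $\xi^{7/4}$ [14,15]. The bounds on $K_*$ follow from (3.1).

Apply Lemma 2 at a coupling below $K_*$ whose correlation length is a small multiple of $L/\ln L$. This gives

$$c(L/\ln L)^{7/4}\le\underline\chi\le\chi\le CL^{7/4}.$$

The claims on $y_h$ and $y_s$ follow from (2.4) and (4.1).

The Appendix shows that

$$\lambda_t\ge c\,\xi,\qquad U(K_0)-U(K_*)\le CL\ln^2L.\tag{4.3}$$

With (3.1) and (4.2), we obtain $cL/\ln L\le\lambda_t\le CL\ln^2L$. This proves (a).

**Table I.** The multicritical point of the square model.

| | $K_*$ | $y_t$ | $y_h$ | $y_s$ |
|---|---|---|---|---|
| Ref. [3] | 0.3465 | 0.600 | 1.415 | 1.073 |
| Limit of (2.3), equal to the exact values | $\frac12\ln(1+\sqrt2)$ | $1$ | $15/8$ | $7/4$ |

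### B. Four and more dimensions

Here $\Gamma$ is hypercubic. Hypothesis (3.5) is known to hold, with $\gamma=1$ [12] and $\nu=1/2$ [16]. The infrared bound [17] gives $\hat G_\infty(k)\le\min(\chi,C/k^2)$, so $B\le C\ln(1+\chi)$. Part (b) follows from Theorem 2, (3.6) and (4.1).

### C. Simple cubic and body-centered cubic lattices

The limits of $y_h$ and $y_s$ follow from Theorem 2, (3.6) and (4.1).

For $y_t$ we assume the finite-size hyperscaling bound

$$U(K_c)-U((1-\tau)K_c)\le L^{1/\nu+o(1)}\quad\text{whenever }\tau=L^{-1/\nu+o(1)}.\tag{4.4}$$

This is the expected size $L^3\tau^{1-\alpha}$ when $2-\alpha=3\nu$. By (4.2), it gives $\limsup y_t\le1/\nu$ uniformly in $w$.

For the lower bound, differentiate the fixed-point equation $z_2K_*=w[G]_2$. This gives $d\ln w/d\ln K_*=1-\lambda_t<0$. Hence

$$\int_z^{2z}\frac{dw}{w(\lambda_t-1)}=\ln\frac{K_*(z)}{K_*(2z)}\le L^{-1/\nu+o(1)}.$$

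By Markov's inequality, the set of $w$ with $\lambda_t\le L^{1/\nu-\epsilon}$ has measure at most $L^{-\epsilon+o(1)}$. This proves (c). ∎

## V. Summary and conclusions

The flow (2.3) renormalizes any number of couplings without enlarging the Hamiltonian. For the pair ferromagnets of Section II, its critical surface lies inside the paramagnetic phase and converges uniformly to the true one. For crossing bonds on the square lattice, it contains the ferromagnetic, antiferromagnetic, multicritical and SAF fixed points. At the multicritical point, all three exponents converge to their exact values for $d=2$ and $d\ge4$.

Several questions remain open. The results on exponents in $d=3$ are conditional. At $C_1$, convergence of $y_h$ rests on the hypotheses of Theorem 2, and we have not proved convergence of $y_t$ for $d\le3$. For frustrated or multispin couplings, including the morphological model of Ref. [3], the flow is defined but we prove no convergence. Finally, our error bounds for the exponents decrease only logarithmically, and we claim no numerical advantage for small clusters.

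## Appendix

### 1. Proof of Lemma 1

Let $P^{S,T}$ be the law of two independent random currents with source sets $S$ and $T$. Connections refer to their sum. For $G(x,y)>0$, let $N$ be the number of sites connected to $x$ under $P^{xy,\emptyset}$. Then

$$EN=\frac{G^2(x,y)}{G(x,y)},\qquad EN^2\le\frac{2G^3(x,y)}{G(x,y)}.\tag{A.1}$$

This follows by summation from Proposition A.3 of Aizenman and Duminil-Copin [18]. We recall their argument, which applies to any finite graph.

The switching lemma gives

$$P^{xy,\emptyset}(v\leftrightarrow x,\ v'\leftrightarrow x)=\frac{G(x,v)G(v,y)}{G(x,y)}\,P^{xv,vy}(v'\leftrightarrow v).$$

The case $v'=v$ gives $EN$. Now let $W$ be the cluster of $v'$ under $P^{\emptyset,\emptyset}$, and set

$$X=\frac{\langle s_xs_v\rangle_{\Lambda\setminus W}}{G(x,v)},\qquad Y=\frac{\langle s_vs_y\rangle_{\Lambda\setminus W}}{G(v,y)}.$$

A correlation involving a site of $W$ is taken to be zero. Summing over $W$ shows that the event $v'\not\leftrightarrow v$ has probabilities $E(XY)$, $EX$ and $EY$ under $P^{xv,vy}$, $P^{xv,\emptyset}$ and $P^{\emptyset,vy}$ respectively. Since $0\le X,Y\le1$, we have $1-XY\le(1-X)+(1-Y)$. Thus

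$$P^{xv,vy}(v'\leftrightarrow v)\le\frac{G(x,v')G(v',v)}{G(x,v)}+\frac{G(v,v')G(v',y)}{G(v,y)}.$$

Summing over $v$ and $v'$ gives (A.1).

We now apply (A.1) along a chain. Put $a_k=G^k(u,x)$. Choose sites $u=x_0,x_1,\dots,x_k=x$ with probability $\prod_iG(x_{i-1},x_i)/a_k$. Given these sites, attach to each link an independent variable $N_i$ as above. Then

$$E\sum_iN_i=k\,\frac{a_{k+1}}{a_k},\qquad E\Big(\sum_iN_i\Big)^2\le\big[k(k-1)+2k\big]\frac{a_{k+2}}{a_k}.$$

The variance is nonnegative, so

$$k\,\frac{a_{k+1}}{a_k}\le(k+1)\frac{a_{k+2}}{a_{k+1}}.$$

Therefore $a_{k+1}\ge a_1(a_2/a_1)^k/k!$. On the other hand, $a_{k+1}\le\chi^k$. Multiplying by $(2\chi)^{-k}$ and summing over $k\ge0$ gives

$$a_1\exp\Big(\frac{a_2}{2\chi a_1}\Big)\le2.$$

This is the lemma. ∎

### 2. Proof of (4.3)

Identify $\Gamma$ with $\mathbb Z^2$, and let $D_k(v)$ be the square of radius $k$ about $v$. Let $\Delta(k)$ be the difference between the probabilities that a central bond of $D_k$ is open under wired and under free boundary conditions.

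Take $r=\lfloor c_0\xi\rfloor$ with $c_0$ small. Then $100r$ is below the characteristic length of Duminil-Copin and Manolescu [15], which they prove is comparable to $\xi$. By (3.1), for $u\in Q$ the square $D_{100r}(u)$ lies in $\Lambda_0$ and contains no site with $g_2>0$.

We use the following results. A *four-petal domain* on a square is a region containing the square (inner case) or its complement (outer case). It is bounded by four paths, called petals, which are alternately open and dual-open. Their endpoints lie on the boundary of the square, at mutual distances comparable to its size.

(F1) Rectangles of bounded aspect ratio and size at most $100r$ have open crossings, and dual crossings, each with probability at least $c$. This is uniform in the boundary conditions at a distance comparable to their size ([15], Sec. 2).

(F2) Whatever the configuration outside $D_{3r}(v)$, the following has probability at least $c$. There is an inner four-petal domain $F_{\rm in}$ on $D_r(v)$ and an outer one $F_{\rm out}$ on $D_{2r}(v)$, with corresponding petals joined by paths of their own type in the region between. These domains are found by an exploration that reveals no bond inside either of them ([15], Lemma 3.4).

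(F3) Wiring the two open petals of $F_{\rm in}$ to each other raises the probability that a bond at $v$ is open by at least $c\Delta(r)$ ([15], Sec. 4, on boosting pairs of boundary conditions).

(F4) For $1\le k\le100r$, $c/k\le\Delta(k)\le C/k$. At criticality this follows from Ref. [19], and it extends below the characteristic length by the stability of $\Delta$ proved in Ref. [15].

*Lower bound on $\lambda_t$.* We adapt the treatment of crossing events in Ref. [15]. Fix $u\in Q$ and $x$ with $g_2(x)>0$, and let $A=\{u\leftrightarrow x\}$. Let $f$ be a bond at a site $v\in D_r(u+(20r,0))$. We claim that

$$\operatorname{Cov}(1_A,\omega_f)\ge c\,\Delta(r)\,\mu(A).\tag{A.2}$$

Let $\mathcal E\supset A$ be the event that $u$ is connected to the boundary of $D_{2r}(u)$ and $x$ is connected to $D_{50r}(u)$. It does not depend on the bonds in $D_{3r}(v)$. So $\mathcal E$ and the event in (F2) occur together with probability at least $c\mu(A)$.

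Condition on the bonds between $F_{\rm in}$ and $F_{\rm out}$. In $F_{\rm out}$ choose three corridors, each made of boundedly many rectangles of width comparable to $r$:

1. one from an open petal to $D_r(u)$;
2. one from the other open petal to the outside of $D_{60r}(u)$;
3. one joining the two dual petals and passing around the first corridor and $D_{2r}(u)$.

Keep the third corridor at distance at least $cr$ from the other two, from $D_{2r}(u)$, and from the complement of $D_{50r}(u)$.

Require open crossings of the first two corridors, and open circuits in $D_{2r}(u)\setminus D_r(u)$ and $D_{60r}(u)\setminus D_{50r}(u)$. These events and $\mathcal E$ are increasing, so by FKG and (F1) this costs a constant factor. Then require a dual crossing of the third corridor, which costs another constant factor by (F1). Each corridor meets only petals of its own type, and their boundary conditions favor the required crossing.

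The resulting event $\mathcal E'$ has probability at least $c\mu(A)$ and is determined by the bonds outside $F_{\rm in}$. On $\mathcal E'$, one open petal of $F_{\rm in}$ is connected to $u$ and the other to $x$. They are not connected to each other outside $F_{\rm in}$. So $A$ occurs exactly when they are connected inside it.

Wiring these petals multiplies the conditional weights by a factor proportional to $1+1_A$. It therefore raises the probability of $\omega_f=1$ by

$$\frac{\operatorname{Cov}'(1_A,\omega_f)}{1+\mu'(A)},$$

where primes denote conditioning on the bonds outside $F_{\rm in}$. By (F3), $\operatorname{Cov}'(1_A,\omega_f)\ge c\Delta(r)$ on $\mathcal E'$.

Reveal the bonds outside $F_{\rm in}$ one at a time, and reveal all bonds if (F2) fails. By FKG, each step moves the conditional expectations of $1_A$ and $\omega_f$ in the same direction. So the full covariance is at least the mean of the final conditional covariance. The latter is always nonnegative, and (A.2) follows.

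Sum (A.2) over the at least $r^2$ choices of $f$. All other bonds contribute nonnegative terms to (3.4). With (F4), we get $\dot G(u,x)\ge c\,r\,G(u,x)$, and hence $\lambda_t\ge c\,\xi$.

*The energy bound.* Let $\varepsilon(K)$ be the infinite-volume nearest-neighbor correlation. Onsager's solution [14] gives

$$K_0\varepsilon(K_0)-K_*\varepsilon(K_*)\le C\delta\ln(1/\delta).$$

At $K_0$, each bond correlation in $\Lambda_0$ is at most $\varepsilon(K_0)$. At $K_*$, the correlation across a bond is an affine function of the probability that it is open. By (F4) and comparison of boundary conditions, a bond at distance $k$ from the boundary has correlation at least $\varepsilon(K_*)-C/\min(k+1,r)$.

There are at most $CL$ bonds for each $k$. Therefore

$$U(K_0)-U(K_*)\le C\big[L^2\delta\ln(1/\delta)+L\ln L+L^2/r\big]\le CL\ln^2L,$$

since $c/L\le\delta\le C\ln L/L$ and $r\ge cL/\ln L$. ∎
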